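\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\pf}{\noindent\textbf{Proof.\ }}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Joint moments of Hardy's function with negative exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis we show that the mean value of
$|Z|^{2k-2h}|Z'|^{2h}$ has the order of magnitude conjectured by Hughes, for
every $k>0$ and throughout the range $-\half<h<k+\half$. Upper bounds of this
order were known when both exponents are non-negative. More generally we
determine the order of the mean value of $\prod_j |Z^{(j)}|^{a_j}$, for real
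exponents with positive sum, whenever the integrand is locally integrable for
every configuration of real zeros. We also show that under the weight
$|Z|^{2k}$ the normalised logarithmic derivative of $Z$ has a density
comparable to $(1+x^2)^{-k-1}$ on the whole real line.
\end{abstract}

\maketitle

\section{Introduction.}

\noindent Let $Z(t)=e^{\ii\vartheta(t)}\zeta(\half+\ii t)$ be Hardy's function,
and consider the joint moments
\[
J_{k,h}(T):=\int_T^{2T}|Z(t)|^{2k-2h}\,|Z'(t)|^{2h}\dd t .
\]
Hughes \cite{Hughes} conjectured that
$J_{k,h}(T)\sim C_{k,h}\,T(\log T)^{k^2+2h}$ for $-\half<h<k+\half$. The two
endpoints come from the zeros of $Z'$ and of $Z$, at which the integrand
ceases to be integrable. For the corresponding problem about random unitary
matrices see Assiotis, Keating and Warren \cite{AKW}.

Asymptotic formulae are available in isolated cases: for $k=1,2$ and integral
$h$ they go back to Ingham \cite{Ingham} and Conrey \cite{Conrey}, and for
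$(k,h)=(1,\half)$, on the Riemann Hypothesis, to Conrey and Ghosh \cite{CG}.
When $h=0$ the order of magnitude is known. The lower bound holds
unconditionally for all $k>0$ (see \cite{HS}). The upper bound is due to Heap,
Radziwi\l\l\ and Soundararajan \cite{HRS} for $k\leqslant2$, and on the Riemann
Hypothesis to Harper \cite{Harper}, who refined a method of Soundararajan
\cite{Sound}, for all $k>0$.

For general $h$ the strongest results are those of Curran and Heycock
\cite{CH}, which extend \cite{Curran}. For the variant of $J_{k,h}$ formed with
$\zeta$ and $\zeta'$ they obtain the conjectured lower bound when
$0\leqslant h<k+\half$. They obtain the conjectured upper bound when
$0\leqslant h\leqslant k$, unconditionally for $k\leqslant 2$ and on the Riemann
Hypothesis otherwise. This leaves the two ranges $k<h<k+\half$ and
$-\half<h<0$, in which one exponent is negative. We settle both.

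\begin{theorem}\label{Thm1}
Assume the Riemann Hypothesis. If $k>0$ and $-\half<h<k+\half$, then for all
large $T$,
\[
J_{k,h}(T)\asymp_{k,h}T(\log T)^{k^2+2h}.
\]
\end{theorem}

We do not obtain the constant $C_{k,h}$, and we say nothing about
$k\leqslant 0$. Negative $k$ is a problem of a different kind: near a zero
$\gamma$ of multiplicity $m$ the integrand has size $|t-\gamma|^{2km-2h}$, so
the mere finiteness of $J_{k,h}(T)$ would bound the multiplicities of the
zeros. (For negative moments off the critical line see \cite{BFH}.)

Joint moments of higher derivatives are the subject of conjectures of Keating
and Wei \cite{KW} and of Assiotis, Gunes, Keating and Wei \cite{AGKW}. Here too
we can allow negative exponents. Call $\nu=(\nu_0,\dots,\nu_n)$ a
\emph{pattern} if there is an integer $m\geqslant0$ such that
\begin{itemize}
\item $\nu_j=m-j$ for $j\leqslant m$;
\item the entries with $j>m$ lie in $\{0,1\}$, and no two adjacent ones among
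them equal $1$.
\end{itemize}
The orders of vanishing of $f,f',\dots,f^{(n)}$ at a point always form a
pattern, if $f$ is a polynomial of degree at least $n$ with only real zeros.

\begin{theorem}\label{Thm2}
Assume the Riemann Hypothesis. Let $a_0,\dots,a_n$ be real numbers with
$a_0+\dots+a_n=2k>0$, and suppose that
\begin{equation}\label{adm}
a_0\nu_0+\dots+a_n\nu_n>-1\quad\text{for every pattern }\nu .
\end{equation}
Then, for all large $T$,
\[
\int_T^{2T}\prod_{j=0}^n|Z^{(j)}(t)|^{a_j}\dd t\asymp
T(\log T)^{k^2+a_1+2a_2+\dots+na_n},
\]
with implied constants depending on $a_0,\dots,a_n$.
\end{theorem}

For $n=1$ the condition (\ref{adm}) says that $a_0,a_1>-1$, so Theorem
\ref{Thm1} is a special case. For $n=2$ it says that each of $a_0$, $a_1$,
$a_2$, $a_0+a_2$ and $2a_0+a_1$ exceeds $-1$. If (\ref{adm}) fails for some
$\nu$, then a single point with these orders of vanishing makes the integral
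diverge. To go beyond (\ref{adm}) one would therefore have to rule out certain
multiple zeros of $Z$, or certain common zeros of $Z$ and its derivatives. The
Riemann Hypothesis is not known to do this.

For the first derivative we can describe the whole distribution behind Theorem
\ref{Thm1}.

\begin{theorem}\label{Thm3}
Assume the Riemann Hypothesis, and let $k>0$. For all large $T$, and uniformly
for Borel sets $E\subset\mathbb{R}$,
\[
\int_{\sqrt T}^{T}|Z(t)|^{2k}\,
\mathbf{1}_E\Big(\frac{Z'(t)}{Z(t)\log T}\Big)\dd t
\asymp_k T(\log T)^{k^2}\int_E\frac{\dd x}{(1+x^2)^{k+1}} .
\]
\end{theorem}

This gives the rate of growth at both ends of Hughes's range. It also covers
the moments formed with $\zeta'$, for which $h$ need not be bounded below.

\begin{corollary}\label{Cor1}
Assume the Riemann Hypothesis, and let $k>0$. Uniformly in $-\half<h<k+\half$,
\[
\int_{\sqrt T}^T|Z(t)|^{2k-2h}|Z'(t)|^{2h}\dd t\asymp_k
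\frac{T(\log T)^{k^2+2h}}{(2h+1)(2k+1-2h)} .
\]
Moreover, for every fixed real $h<k+\half$,
\[
\int_{\sqrt T}^T|\zeta(\half+\ii t)|^{2k-2h}|\zeta'(\half+\ii t)|^{2h}\dd t
\asymp_{k,h}T(\log T)^{k^2+2h}.
\]
\end{corollary}

The proofs use no information about small gaps between zeros. Write
$L=\log T$ and $R_j=Z^{(j+1)}/(LZ^{(j)})$. We introduce a quantity $K(t)$
which measures how irregular the zeros are near $t$, and we prove two
pointwise inequalities,
\[
\prod_{j}\Big|\frac{Z^{(j)}(t)}{L^j}\Big|^{a_j}\ll
K^{A}\,\big|\zeta(\half+\tfrac1L+\ii t)\big|^{2k}
\big(1+\max_j|R_j|\big)^{\eta},
\qquad
-\frac{R_j'}{L}\gg\frac{1+R_j^2}{K^4}.
\]
The first holds with some $\eta<1$ under (\ref{adm}). The second shows that
$R_j$ is locally dominated by a Cauchy distribution, so that $|R_j|^\eta$ can
be integrated. It then remains to check that all moments of $K$ are bounded
under the weight $|\zeta|^{2k}$.

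Two of our devices are standard in the conditional theory of moments: moving
off the critical line by horizontal monotonicity (see \cite{Sound} and
\cite[Lemma 1]{Radz}), and using that real powers of $\zeta$ are analytic to
the right of that line (see \cite{HB} and \cite{Radz}). Lemma \ref{Twisted} is
an adaptation of Harper's argument; a related adaptation was made by Kirila
\cite{Kirila}. The monotonicity of $R_j$ for large $t$ was studied by Matsuoka
\cite{Mat}; what we need is the quantitative form above.

Finally, part of the upper bound in Theorem \ref{Thm1} holds without any
hypothesis, and has a short separate proof.

\begin{proposition}\label{Prop1}
If $0<k\leqslant2$ and $0\leqslant h<k+\half$, then unconditionally
$J_{k,h}(T)\ll_{k,h}T(\log T)^{k^2+2h}$.
\end{proposition}

\textbf{Notation.} We fix $k>0$ and $n\geqslant1$. Implied constants may depend
on them and on the other fixed exponents, and $T$ is large. The Riemann
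Hypothesis is assumed in Sections 2--5. Sums over $\gamma$ run over the
ordinates of the non-trivial zeros, with multiplicity. Every interval of
length one at height $\asymp T$ contains $\asymp\log T$ of them. We put
\[
L=\log T,\qquad s_t=\half+\tfrac1L+\ii t,\qquad
Z_j=L^{-j}Z^{(j)},\qquad R_j=Z_{j+1}/Z_j .
\]

\section{Key ideas}

For $T\leqslant t\leqslant2T$ and $y>0$ let
\[
N(t,y)=\sum_\gamma\frac{y^2}{y^2+L^2(t-\gamma)^2}.
\]
Let $Y(t)$ be the least $y\in\{1,2,4,\dots\}$ with $N(t,y)\geqslant n+2$. Since
$N(t,L)\gg L$, we have $Y(t)<2L$. We define
\[
K(t)=2+Y(t)+\frac1L\Big|\frac{\zeta'}{\zeta}(s_t)\Big| .
\]
The partial fraction expansion of $\zeta'/\zeta$ gives
$L\,N(t,1)=\Re\frac{\zeta'}{\zeta}(s_t)+O(L)$, and therefore
\begin{equation}\label{count}
\#\{\gamma:|\gamma-t|\leqslant1/L\}\leqslant2N(t,1)\ll K(t).
\end{equation}
For complex $w$ with $|w-t|\leqslant2$, Hadamard's product and Stirling's
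formula give
\begin{equation}\label{Had}
\Big(\frac{Z'}{Z}\Big)'(w)=-\sum_\gamma\frac1{(w-\gamma)^2}+O\Big(\frac1T\Big).
\end{equation}
Also $\vartheta'(w)=L/2+O(1)$, so that
\begin{equation}\label{off}
|Z(t-\ii/L)|\asymp|\zeta(s_t)|,\qquad
\frac1L\Big|\frac{Z'}{Z}(t-\ii/L)\Big|\leqslant K(t)-1 .
\end{equation}

Let $\mathcal L$ be the class of functions $f(u)=e^{bu}P(u)$, where $b$ is real
and $P$ is a non-zero real polynomial whose zeros $u_l$ are all real. We write
$N_f(y)=\sum_l y^2/(y^2+u_l^2)$. The following facts are elementary.

\begin{lemma}\label{Real}
Let $f\in\mathcal L$ have at least one zero, and put $R=f'/f$. Then
$f'\in\mathcal L$, and the following hold.
\begin{enumerate}
\item $|f(0)|\leqslant|f(\ii)|$.
\item For $y>0$ we have $|(f''/f')(\ii y)-R(\ii y)|\leqslant1/y$ and
$|N_{f'}(y)-N_f(y)|\leqslant1$.
\item If $f(0)\neq0$ and $\kappa=-R'(0)$, then $\kappa\geqslant N_f(1)$ and
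\[
|R(0)|\leqslant|R(\ii)|+\big(\kappa\,|R(\ii)|\big)^{1/2}.
\]
\item If $f(0)\neq0$ and
$\rho=\max(|f'(0)/f(0)|,\,|f''(0)/f(0)|^{1/2})$, then
$\kappa\leqslant2\rho^2$, and $f^{(r)}(0)\ll_r|f(0)|\rho^r$ for every
$r\geqslant1$.
\end{enumerate}
\end{lemma}

\pf We have $R(u)=b+\sum_l(u-u_l)^{-1}$. This has non-zero imaginary part off
the real axis, so $f'\in\mathcal L$. Part (1) holds factor by factor.

Next, $N_f(y)=y|\Im R(\ii y)|$ and
$|R'(\ii y)|\leqslant\sum_l(y^2+u_l^2)^{-1}\leqslant|R(\ii y)|/y$. Since
$f''/f'=R+R'/R$, this proves (2).

If $f(0)\neq0$ then $\kappa=\sum_l u_l^{-2}\geqslant N_f(1)$, and by Cauchy's
inequality
\[
|R(0)-R(\ii)|\leqslant\sum_l\frac1{|u_l|(1+u_l^2)^{1/2}}
\leqslant\big(\kappa N_f(1)\big)^{1/2}\leqslant\big(\kappa|R(\ii)|\big)^{1/2}.
\]
This is (3).

Finally $\kappa=R(0)^2-f''(0)/f(0)\leqslant2\rho^2$. For $r\geqslant2$ the
$r$-th derivative of $\log f$ at $0$ has modulus at most
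$(r-1)!\sum_l|u_l|^{-r}\leqslant(r-1)!\,\kappa^{r/2}$. It is therefore
$O_r(\rho^r)$, as it is for $r=1$, and (4) follows on exponentiating. \eop

The function $Z$ is not in $\mathcal L$, but to any fixed order it cannot be
distinguished from a member of this class.

\begin{lemma}\label{Jet}
For each $t\in[T,2T]$ there is $f\in\mathcal L$, with at least $n+3$ zeros, such
that $f^{(j)}(0)=Z_j(t)$ for $0\leqslant j\leqslant n+2$, and
\[
|f(\ii)|\ll|\zeta(s_t)|,\qquad|(f'/f)(\ii)|\leqslant K(t),\qquad
N_f(Y(t))\geqslant n+1 .
\]
\end{lemma}

\pf For $|z|\leqslant1$ write $Z(t+z)=P(z)e^{\psi(z)}$, where
$P(z)=\pm\prod_{|\gamma-t|\leqslant\sqrt T}(z+t-\gamma)$ and $\psi$ is analytic
and real on the real axis. By (\ref{Had}), $\psi''(z)\ll T^{-1/3}$.

Choose ordinates $\gamma_l\in[t+2l,t+2l+1]$ for $1\leqslant l\leqslant n+1$, and
put $w_l=1/(\gamma_l-t)$. Consider the map
$(w_l)_l\mapsto(\sum_lw_l^r)_{2\leqslant r\leqslant n+2}$. Its Jacobian is a
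non-zero constant times $\prod_lw_l\prod_{l<l'}(w_l-w_{l'})$. This does not
vanish on the fixed compact set in which $(w_l)$ lies. By the inverse function
theorem there are real numbers $\tilde w_l=w_l+O(T^{-1/3})$ with
\[
\sum_l(\tilde w_l^{\,r}-w_l^r)=-\frac{\psi^{(r)}(0)}{(r-1)!}
\qquad(2\leqslant r\leqslant n+2).
\]
Put $\tilde P(z)=P(z)\prod_l(1-\tilde w_lz)/(1-w_lz)$. This polynomial has only
real zeros. We have $Z(t+z)=\tilde P(z)e^{\tilde\psi(z)}$, where
$\tilde\psi''(z)\ll T^{-1/3}$ and $\tilde\psi^{(r)}(0)=0$ for
$2\leqslant r\leqslant n+2$. Hence
\[
f(u)=\tilde P(u/L)\exp\big(\tilde\psi(0)+\tilde\psi'(0)u/L\big)
\]
has the required derivatives at $0$. The first two inequalities follow from
(\ref{off}), because $f$ is real. For the third, recall that $Y(t)<2L$. Thus
discarding the zeros with $|\gamma-t|>\sqrt T$, and moving the $\gamma_l$,
changes $N(t,Y(t))$ by $o(1)$. \eop

Let $f$ be as in Lemma \ref{Jet}, and write $K=K(t)$ and $Y=Y(t)$. Repeated use
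of Lemma \ref{Real}(2) shows that for $0\leqslant j\leqslant n$,
\begin{equation}\label{deriv}
\Big|\frac{f^{(j+1)}}{f^{(j)}}(\ii)\Big|\leqslant K+j,\qquad
N_{f^{(j)}}(1)\geqslant\frac{N_{f^{(j)}}(Y)}{Y^2}\geqslant\frac1{K^2}.
\end{equation}
Parts (1) and (3) of Lemma \ref{Real}, applied to $f^{(j)}$, now give
\begin{align}
Z_j(t)&\ll K^j|\zeta(s_t)|&&(0\leqslant j\leqslant n+1),\label{size}\\
-L^{-1}R_j'(t)&\gg K^{-4}\big(1+R_j(t)^2\big)
&&(0\leqslant j\leqslant n,\ Z_j(t)\neq0).\label{Riccati}
\end{align}

\begin{lemma}\label{Cauchy}
Let $I\subset[T,2T]$ be an interval of length at most $1/L$, and let
$0\leqslant j\leqslant n$. For every Borel function $\phi\geqslant0$,
\[
\int_IK(t)^{-5}\phi(R_j(t))\dd t\ll\frac1L\int_{\mathbb R}\frac{\phi(x)}{1+x^2}\dd x .
\]
\end{lemma}

\pf Let $n_j$ be the number of distinct zeros of $Z_j$ in $I$. By
(\ref{Riccati}), $R_j$ is strictly decreasing on each of the at most $n_j+1$
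pieces into which they cut $I$. A zero of $Z_{j+1}$ is a zero of $Z_j$ or of
$R_j$, so $n_{j+1}\leqslant2n_j+1$. By (\ref{count}) it follows that
$n_j+1\ll K(t)$ for every $t\in I$. Hence, by (\ref{Riccati}),
\[
K(t)^{-5}\ll\frac1{(n_j+1)L}\cdot\frac{|R_j'(t)|}{1+R_j(t)^2}.
\]
Now substitute $x=R_j(t)$ on each piece. \eop

We come to the main pointwise inequality. Let $a_0+\dots+a_n=2k$, and put
\[
\eta=-\min_{\nu}\,(a_0\nu_0+\dots+a_n\nu_n),
\]
the minimum being over all patterns. Once $m\geqslant n$, increasing $m$ by one
increases the sum by $2k$, so only the finitely many patterns with
$m\leqslant n$ matter. The zero pattern shows that $\eta\geqslant0$, and
(\ref{adm}) says that $\eta<1$.

\begin{lemma}\label{Point}
There is a constant $A$ such that, for all $t\in[T,2T]$ at which none of
$Z_0,\dots,Z_{n+1}$ vanishes,
\[
\prod_{j=0}^n|Z_j(t)|^{a_j}\ll K(t)^A\,|\zeta(s_t)|^{2k}
\Big(1+\max_{0\leqslant j\leqslant n}|R_j(t)|\Big)^\eta .
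\]
\end{lemma}

\pf Write $c_j=|Z_j(t)|$ and $X=1+\max_{j\leqslant n}c_{j+1}/c_j$. The symbol
$K^{O(1)}$ denotes a quantity between $K^{-C}$ and $K^C$ for some constant $C$.
For $0\leqslant j\leqslant n-1$ let
\[
\rho_j=\max\big(c_{j+1}/c_j,\ (c_{j+2}/c_j)^{1/2}\big).
\]
By Lemma \ref{Real}(3),(4) and (\ref{deriv}) we have
$K^{-1}\ll\rho_j\leqslant X$.

We walk along the indices, starting at $0$. From $j$ we step to $j'=j+1$ if
$\rho_j=c_{j+1}/c_j$, and to $j'=j+2$ otherwise. In both cases
$c_{j'}=c_j\rho_j^{\,j'-j}$. We stop on first reaching an index
$n'\in\{n,n+1\}$. No two skipped indices are adjacent. If $j'\leqslant n-1$,
then Lemma \ref{Real}(4) applied to $f^{(j)}$ gives
\[
c_{j'+r}\ll c_j\rho_j^{\,j'-j+r}=c_{j'}\rho_j^{\,r}\qquad(r=1,2).
\]
Thus $\rho_{j'}\ll\rho_j$.

For each step from $j$ to $j'$ put $y_i=\rho_j$ for $j<i\leqslant j'$. Then
\[
c_i=\frac{c_{n'}\,\omega_i}{y_{i+1}\cdots y_{n'}}\qquad(0\leqslant i\leqslant n),
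\]
where $\omega_i=1$ if $i$ is visited. If $i$ is skipped, then
$\omega_i=c_i/(c_{i-1}y_i)=y_ic_i/c_{i+1}$, and so
$y_i/X\leqslant\omega_i\leqslant1$.

Next put $y_i^*=\max(1,\min(y_1,\dots,y_i))$. This sequence is non-increasing
and lies in $[1,X]$. By what we have shown, $y_i^*=K^{O(1)}y_i$. Put
$\omega_i^*=\max(\omega_i,y_i^*/X)$ if $i$ is skipped, and $\omega_i^*=1$
otherwise. Then $\omega_i^*=K^{O(1)}\omega_i$ and
$1\leqslant X\omega_i^*\leqslant X$. For $1<w<X$ define
\[
m(w)=\#\{1\leqslant i\leqslant n':y_i^*>w\},\qquad
\nu_i(w)=\max(m(w)-i,0)+\mathbf 1_{w>X\omega_i^*}.
\]
If $w>X\omega_i^*$, then $i$ is skipped and $w>y_i^*$, whence $m(w)<i$.
Therefore $(\nu_0(w),\dots,\nu_n(w))$ is a pattern. Moreover
\[
\int_1^X\nu_i(w)\frac{\dd w}{w}=\log\frac{y_{i+1}^*\cdots y_{n'}^*}{\omega_i^*}.
\]
It follows that
\[
\prod_{i=0}^nc_i^{a_i}=K^{O(1)}c_{n'}^{2k}
\exp\Big(-\int_1^X\sum_{i=0}^na_i\nu_i(w)\frac{\dd w}{w}\Big)
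\leqslant K^{O(1)}c_{n'}^{2k}X^\eta .
\]
We conclude by bounding $c_{n'}$ with (\ref{size}). \eop

\section{The work of Soundararajan and Harper.}

We use two results from \cite{Sound}. The first is that each fixed positive
moment of $|\zeta(\half+\ii t)|$ over $[T/4,4T]$ is $\ll TL^{O(1)}$. The second
is the main Proposition of that paper, with $\lambda=1$: for
$T/4\leqslant t\leqslant4T$ and $2\leqslant x\leqslant T$,
\begin{equation}\label{SoundIneq}
\log|\zeta(\half+\ii t)|\leqslant\Re\sum_{2\leqslant l\leqslant x}
\frac{\Lambda(l)}{l^{\frac12+\frac1{\log x}+\ii t}\log l}\cdot
\frac{\log(x/l)}{\log x}+\frac{L}{\log x}+O(1).
\end{equation}

\begin{lemma}\label{Twisted}
Let $q\geqslant0$ be an integer, and let $B\geqslant1$. There is
$\tau=\tau(k,q,B)>0$ with the following property. If
$Q(s)=\sum_{p\leqslant T^\tau}b_pp^{-s}$, where $|b_p|\leqslant B$ and
$\sum_p|b_p|/p\leqslant B$, then uniformly in $\half\leqslant\sigma\leqslant1$,
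\[
\int_{T/2}^{3T}|\zeta(\sigma+\ii t)|^{2k}|Q(\sigma+\ii t)|^{2q}\dd t
\ll_{k,q,B}TL^{k^2}.
\]
\end{lemma}

\pf The function $2k\log|\zeta(s)(s-1)/s|+2q\log|Q(s)|$ is subharmonic in
$\Re s\geqslant\half$, and is bounded above there by a multiple of
$\log(2+|s|)$. It is therefore at most its Poisson integral. By Jensen's
inequality the integral in the lemma is
\begin{equation}\label{Poisson}
\ll\int_{\mathbb R}|\zeta(\half+\ii t)|^{2k}|Q(\half+\ii t)|^{2q}
\Big(\mathbf 1_{[T/4,4T]}(t)+\frac{T}{T^2+t^2}\Big)\dd t .
\end{equation}
By the Lindel\"of bound the second term contributes
$O(T^{2q\tau+\varepsilon})$, which is acceptable for small $\tau$. It remains
to treat $[T/4,4T]$, and here we follow \cite{Harper}.

Put $\beta_0=0$ and $\beta_j=e^{j-1}(\log L)^{-4}$ for $j\geqslant1$. Let $J$ be
the largest index with $\beta_J\leqslant\tau$. Let $\mathcal P_i$ be the set of
primes in $(T^{\beta_{i-1}},T^{\beta_i}]$, and put $\ell_i=\beta_i^{-3/4}$. For
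$1\leqslant i\leqslant j\leqslant J$ let $F_{i,j}(t)$ be the contribution of the
terms $l=p,p^2$ with $p\in\mathcal P_i$ to the sum in (\ref{SoundIneq}) with
$x=T^{\beta_j}$. Higher prime powers contribute $O(1)$, so
\begin{equation}\label{blocks}
|\zeta(\half+\ii t)|^{2k}\ll e^{2k/\beta_j}\prod_{i\leqslant j}|e^{kF_{i,j}(t)}|^2 .
\end{equation}
Let $j(t)$ be the largest $j\in\{0,\dots,J\}$ such that
$|F_{i,l}(t)|\leqslant\ell_i$ whenever $1\leqslant i\leqslant j$ and
$i\leqslant l\leqslant J$.

Let $E_i$ be the Taylor polynomial of the exponential of degree
$\lceil10(k+1)\ell_i\rceil$. For $|z|\leqslant k\ell_i$ we have
$E_i(z)=e^z(1+O(e^{-\ell_i}))$. Thus when $j(t)=j$ we may replace each
$e^{kF_{i,j}}$ in (\ref{blocks}) by $E_i(kF_{i,j})$.

Suppose first that $1\leqslant j<J$. Write $\beta=\beta_{j+1}$ and
$r=\lfloor1/(10\beta)\rfloor$. If $j(t)=j$, then
$|F_{j+1,l}(t)|>\beta^{-3/4}$ for some $l$. Hence these $t$ contribute
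\begin{equation}\label{piece}
\ll e^{2k/\beta_j}\beta^{3r/2}\sum_{j<l\leqslant J}\int_{T/4}^{4T}
\Big|Q(\half+\ii t)^qF_{j+1,l}(t)^r\prod_{i\leqslant j}E_i(kF_{i,j}(t))\Big|^2\dd t .
\end{equation}
The Dirichlet polynomial here has length at most
$T^{q\tau+1/5+O(\tau^{1/4})}\leqslant T$. By the mean value theorem the integral
is $\ll T$ times the sum of the squared moduli of its coefficients.

Write $X_p$ for $p^{-\ii t}$. For any $z>0$ these coefficients are majorised by
those of
\[
q!\,r!\,z^{-r}\prod_{p\leqslant T^\tau}
\exp\Big(\frac{u_pX_p}{\sqrt p}+\frac{v_pX_p^2}{p}\Big),\qquad u_p=v_p+|b_p| ,
\]
where $v_p=k$ for $p\leqslant T^{\beta_j}$, $v_p=z$ for $p\in\mathcal P_{j+1}$,
and $v_p=0$ otherwise. The sum of the squared coefficients of the factor at
$p$ equals its mean square over $|X_p|=1$. This is
$\exp(u_p^2/p+O(p^{-3/2}))$ when $u_p$ is bounded. By Hoeffding's lemma it is
always at most $\exp(2(u_p+v_p)^2/p)$. We take $z=\sqrt r$, and note that
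$\sum_{p\in\mathcal P_{j+1}}1/p\ll1$. The integral in (\ref{piece}) is then
$\ll TL^{k^2}(Cr)^r$, with $C$ depending only on $B$. Since
$J-j\leqslant1+\log(1/\beta)$, the quantity (\ref{piece}) is
\[
\ll TL^{k^2}\log(1/\beta)\,e^{2ek/\beta}(C\beta^{1/2})^r\ll TL^{k^2}e^{-1/\beta},
\]
provided that $\tau$ is small enough. The sum over $j$ is $O(TL^{k^2})$.

When $j(t)=J$ we argue in the same way, without the factor $F_{j+1,l}^r$. Since
$\beta_J>\tau/e$, the contribution is again $O(TL^{k^2})$.

Finally consider the set where $j(t)=0$. Take $r=\lfloor1/(10\beta_1)\rfloor$.
The same majorisation, with $z=(r/\log L)^{1/2}$, gives
$\int_{T/4}^{4T}|F_{1,l}|^{2r}\dd t\ll T(Cr\log L)^r$. The measure of the set is
therefore
\[
\ll TJ\big(Cr\beta_1^{3/2}\log L\big)^r\ll Te^{-r},
\]
which is smaller than $T$ times any fixed power of $1/L$. Similarly
$\int_{T/4}^{4T}|Q(\half+\ii t)|^{6q}\dd t\ll T$, while the $6k$-th moment of
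$\zeta$ is $\ll TL^{O(1)}$. By H\"older's inequality this set contributes
$O(T)$. \eop

Divide $[T,2T]$ into $\lceil TL\rceil$ intervals $I$ of equal length.

\begin{lemma}\label{Max}
For every fixed $A\geqslant1$,
\[
\sum_I\ \sup_{t\in I}\,|\zeta(s_t)|^{2k}K(t)^A\ll TL^{k^2+1}.
\]
\end{lemma}

\pf Let $D_t$ be the disc of radius $1/(2L)$ about $s_t$, and let
$U=|\zeta|^{2k}|Q|^{2q}$ be as in Lemma \ref{Twisted}. That lemma gives
\begin{equation}\label{area}
\sum_I\ \sup_{t\in I}\,L^2\iint_{D_t}U\ll TL^{k^2+1}.
\end{equation}
Since $U$ is subharmonic, we also have $U(s_t)\ll L^2\iint_{D_t}U$.

As $\zeta$ has no zeros in $D_t$, we may apply Cauchy's formula to a branch of
$g=\zeta^{2k/A}$. Together with H\"older's inequality this gives
\[
|\zeta(s_t)|^{2k}\Big|\frac1L\frac{\zeta'}{\zeta}(s_t)\Big|^A\ll
\Big|\frac{g'(s_t)}{L}\Big|^A\ll L^2\iint_{D_t}|\zeta|^{2k}.
\]
By (\ref{area}) with $q=0$, it remains only to deal with large values of
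$Y(t)$.

Let $1\leqslant y\leqslant L$ and $\delta=L/y$, and put
\[
H(v)=\Big(\frac{\sin(\delta v/2)}{\delta v/2}\Big)^2,\qquad
Q_y(s)=\sum_{p\leqslant e^\delta}\frac{\log p}{\delta}
\Big(1-\frac{\log p}{\delta}\Big)p^{\frac1L-s}.
\]
The Guinand--Weil explicit formula, applied to $H(\cdot-t)$, gives
\begin{align*}
\sum_\gamma H(\gamma-t)&=\frac L\delta-\frac2\delta\Re\sum_{l\leqslant e^\delta}
\frac{\Lambda(l)}{l^{\frac12+\ii t}}\Big(1-\frac{\log l}{\delta}\Big)+O(1)\\
&=y-2\Re\,Q_y(s_t)+O(1).
\end{align*}
Since $H(v)\leqslant5/(1+\delta^2v^2)$, the left-hand side is at most
$5N(t,y)$. If $y=Y(t)/2\geqslant1$, then $N(t,y)<n+2$. Hence
$|Q_y(s_t)|\geqslant y/4$ as soon as this $y$ exceeds a suitable constant $y_0$.

Take $q=\lceil A\rceil$. The coefficients of $Q_y$ satisfy the hypotheses of
Lemma \ref{Twisted} with an absolute constant $B$, and $Q_y$ has length
$T^{1/y}$. We may suppose that $y_0\geqslant1/\tau$. Then, with $y$ running over
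powers of two,
\[
|\zeta(s_t)|^{2k}Y(t)^A\ll|\zeta(s_t)|^{2k}
\Big(1+\sum_{y_0\leqslant y\leqslant L}y^{A-2q}|Q_y(s_t)|^{2q}\Big).
\]
We apply (\ref{area}) to each term, and the sum over $y$ converges. \eop

\section{Proof of Theorem \ref{Thm2} (and Theorem \ref{Thm1})}

\pf For $a=(a_0,\dots,a_n)$ write
$\mathcal I(a)=\int_T^{2T}\prod_j|Z_j(t)|^{a_j}\dd t$. We must show that
$\mathcal I(a)\asymp TL^{k^2}$.

By (\ref{adm}) we have $\eta<1$. Lemma \ref{Point} shows that $\mathcal I(a)$ is
\[
\ll\sum_I\Big(\sup_{t\in I}|\zeta(s_t)|^{2k}K(t)^{A+5}\Big)
\sum_{j=0}^n\int_IK(t)^{-5}\big(1+|R_j(t)|\big)^\eta\dd t .
\]
Each integral on the right is $O(1/L)$ by Lemma \ref{Cauchy}. The upper bound
now follows from Lemma \ref{Max}.

For the lower bound let $a^0=(2k,0,\dots,0)$, so that
$\mathcal I(a^0)\gg TL^{k^2}$ by \cite{HS}. Put $a'=a^0-\varepsilon(a-a^0)$. Its
entries have sum $2k$. Since (\ref{adm}) amounts to finitely many strict
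inequalities, all satisfied by $a^0$, it holds for $a'$ if $\varepsilon>0$ is
small. Thus $\mathcal I(a')\ll TL^{k^2}$. By H\"older's inequality
\[
\mathcal I(a^0)^{1+\varepsilon}\leqslant\mathcal I(a)^{\varepsilon}\,\mathcal I(a'),
\]
and so $\mathcal I(a)\gg TL^{k^2}$.

Theorem \ref{Thm1} is the case $n=1$, $a_0=2k-2h$, $a_1=2h$. \eop

\section{Proof of Theorem \ref{Thm3} (and Corollary \ref{Cor1})}

\pf We take $n=1$. By (\ref{size}),
\[
|Z(t)|^{2k}\big(1+R_0(t)^2\big)^k=\big(Z_0(t)^2+Z_1(t)^2\big)^k
\ll K(t)^{2k}|\zeta(s_t)|^{2k}.
\]
Lemma \ref{Cauchy} with $\phi(x)=\mathbf 1_E(x)(1+x^2)^{-k}$, followed by Lemma
\ref{Max}, gives
\[
\int_T^{2T}|Z(t)|^{2k}\mathbf 1_E(R_0(t))\dd t\ll
TL^{k^2}\int_E\frac{\dd x}{(1+x^2)^{k+1}}.
\]
A dilation of $x$ by a factor $\asymp1$ changes the measure on the right by a
factor $\asymp1$. The upper bound in the theorem therefore follows on summing
over dyadic ranges.

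For the lower bound we use a theorem of Gao \cite{Gao}: on the Riemann
Hypothesis, for every $k>0$,
\begin{equation}\label{Gao}
\sum_{0<\gamma\leqslant T}|\zeta'(\half+\ii\gamma)|^{2k}\gg T(\log T)^{(k+1)^2}.
\end{equation}
Let $\gamma\in[T,2T]$ be a simple zero. Put $u_l=L(\gamma_l-\gamma)$, where
$\gamma_l$ runs over the other ordinates, and let $\lambda=\sum_lu_l^{-2}$. By
(\ref{Had}), for $|u|\leqslant2L$,
\begin{equation}\label{local}
Z(\gamma+u/L)=Z_1(\gamma)\,u\,e^{bu+\psi(u)}\prod_l\Big(1-\frac u{u_l}\Big)e^{u/u_l},
\end{equation}
where $b$ is real, $\psi(0)=\psi'(0)=0$ and $\psi''\ll1/T$. Hence
\begin{equation}\label{localR}
R_0(\gamma+u/L)=\frac1u+b-u\sum_l\frac{u_l^{-2}}{1-u/u_l}+O\Big(\frac{|u|}T\Big).
\end{equation}
Taking $u=-\ii$ in (\ref{local}) and (\ref{localR}), and using (\ref{off}), we
find that
\begin{equation}\label{lambda}
|Z_1(\gamma)|(1+\lambda)^{1/2}\ll|\zeta(s_\gamma)|,\qquad b\ll K(\gamma)+\lambda .
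\end{equation}
By (\ref{count}) and Lemma \ref{Max},
\begin{equation}\label{disc}
\sum_{T<\gamma\leqslant2T}|\zeta(s_\gamma)|^{2k}K(\gamma)\ll TL^{k^2+1}.
\end{equation}
Multiple zeros have $Z_1(\gamma)=0$, so the same bound holds for
$\sum_{T<\gamma\leqslant2T}|Z_1(\gamma)|^{2k}$.

Compare this with (\ref{Gao}) at height $T/2$. We see that some dyadic range
$(T',2T']$, with $T\ll T'\leqslant T/4$, contributes $\gg T(\log T)^{(k+1)^2}$ to
(\ref{Gao}). Renaming $T'$ as $T$, we may thus suppose that
\begin{equation}\label{big}
\sum_{T<\gamma\leqslant2T}|Z_1(\gamma)|^{2k}\gg TL^{k^2+1}.
\end{equation}
By the change of variables formula, it suffices to deduce that for every real
$x$,
\begin{equation}\label{goal}
\sum_{\substack{T/2\leqslant t\leqslant3T\\R_0(t)=x}}
\frac{|Z(t)|^{2k}}{|R_0'(t)|}\gg\frac{TL^{k^2}}{(1+x^2)^{k+1}}.
\end{equation}

Call $\gamma$ \emph{good} if $K(\gamma)\leqslant K_0$ and
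$|Z_1(\gamma)|\geqslant|\zeta(s_\gamma)|/K_0$. By (\ref{lambda}) and
(\ref{disc}), the good zeros carry at least half of the sum (\ref{big}) when
the constant $K_0$ is large enough. Let $\gamma$ be good. By (\ref{lambda}) we
have $\lambda\ll1$ and $b\ll1$. Since $N(\gamma,Y(\gamma))\geqslant3$, we also
have $\lambda\geqslant2/K_0^2$. Put $d=\min_l|u_l|$, so that
$1\ll d\leqslant L$. We claim that for each real $x$ there is $u\in(-d,d)$ with
\begin{equation}\label{claim}
R_0(\gamma+u/L)=x,\qquad|u|\asymp\frac1{1+|x|},\qquad1-\frac{|u|}d\gg1 .
\end{equation}

For $|u|\leqslant\min(1,d/2)$ the right-hand side of (\ref{localR}) is
$1/u+O(1)$. This proves the claim when $|x|$ exceeds a large constant $x_0$.

Now let $|x|\leqslant x_0$. Suppose that $d$ is one of the $u_l$; the case of
$-d$ is symmetric. As $u$ runs through $(0,d)$, the function
$R_0(\gamma+u/L)$ passes from $+\infty$ to $-\infty$, so it equals $x$ for some
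$u$. For every $l$ we have $0<1-u/u_l<2$. Thus (\ref{localR}) gives
\[
\max\Big(\frac{u\lambda}2,\ \frac{u}{d(d-u)}\Big)\leqslant
u\sum_l\frac{u_l^{-2}}{1-u/u_l}=\frac1u+O(1).
\]
The first term of the maximum shows that $u\ll1$. If $u\geqslant d/2$, then
$d\asymp1$, and the second term shows that $d-u\gg1$. So $1-u/d\gg1$ in every
case. The middle expression is then $O(1)$, and hence $u\gg1$. This proves
(\ref{claim}).

At $t=\gamma+u/L$, with $u$ as in (\ref{claim}), the formula (\ref{local})
gives
\[
|Z(t)|\asymp\frac{|Z_1(\gamma)|}{1+|x|},\qquad R_0'(t)\ll L(1+x^2).
\]
There is no zero between $\gamma$ and $t$, so each $t$ arises from at most two
good zeros. Summing over the good zeros we obtain (\ref{goal}), and Theorem
\ref{Thm3} follows.

For the first part of Corollary \ref{Cor1} we integrate $|x|^{2h}$ against the
two measures in Theorem \ref{Thm3}. For the second we integrate $(1+x^2)^h$,
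using that $|(\zeta'/\zeta)(\half+\ii t)|^2=\vartheta'(t)^2+(Z'/Z)(t)^2$ and
that $\vartheta'(t)\asymp\log T$ on $[\sqrt T,T]$. \eop

\section{Proof of Proposition \ref{Prop1}.}

In this section the Riemann Hypothesis is not assumed.

\begin{lemma}\label{Local}
Let $k>0$ and $0\leqslant h<k+\half$. If $f\not\equiv0$ is analytic in
$|u|\leqslant10$ and is bounded there by $M$, then
\[
\int_0^1|f(u)|^{2k-2h}|f'(u)|^{2h}\dd u\ll_{k,h}M^{2k}.
\]
\end{lemma}

\pf Let the maximum $\mu$ of $|f|$ on $[0,1]$ be attained at $u_0$, and put
$V=1+\log(M/\mu)$. By Jensen's formula $f$ has $O(V)$ zeros $u_l$ in
$|u-u_0|\leqslant4$. By the Borel--Carath\'eodory theorem (see
\cite[\S3.9]{Titch}),
\[
\frac{f'}{f}(u)=\sum_l\frac1{u-u_l}+O(V)\qquad(0\leqslant u\leqslant1).
\]
Let $d(u)=\min(1,\min_l|u-u_l|)$. On $[0,1]$ we then have $f'/f\ll V/d$ and
$f\ll\min(\mu,Md)$. Choose $0<\varepsilon<2k$ with $2k-2h-\varepsilon>-1$. The
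integral is
\[
\ll V^{2h}\mu^\varepsilon M^{2k-\varepsilon}\int_0^1d(u)^{2k-2h-\varepsilon}\dd u
\ll V^{2h+1}e^{-\varepsilon V}M^{2k}\ll M^{2k},
\]
as claimed. \eop

\noindent\textbf{Proof of Proposition \ref{Prop1}.\ }Let $t_I$ be the left
endpoint of $I$, and let $M_I$ be the maximum of $|Z(w)|$ for
$|w-t_I|\leqslant10/L$. Lemma \ref{Local}, applied to $f(u)=Z(t_I+u/L)$, gives
\[
J_{k,h}(T)\ll L^{2h-1}\sum_IM_I^{2k}.
\]
The function $|Z|^{2k}$ is subharmonic, and
$|Z(t\pm\ii y)|\ll|\zeta(\half+y+\ii t)|$ for $0\leqslant y\leqslant11/L$. Hence
\[
\sum_IM_I^{2k}\ll L^2\int_0^{11/L}\int_{T/2}^{3T}|\zeta(\half+y+\ii t)|^{2k}\dd t\dd y .
\]
The inequality (\ref{Poisson}) is unconditional. By \cite{HRS} we have
$\int_X^{2X}|\zeta(\half+\ii t)|^{2k}\dd t\ll X(\log X)^{k^2}$ for
$0<k\leqslant2$ and $X\geqslant2$. So (\ref{Poisson}) with $q=0$ shows that the
inner integral is $O(TL^{k^2})$, and the proposition follows. \eop

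\end{document}
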